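\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sVec}{\mathbf{sVect}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
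\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\AutLR}{\operatorname{Aut}_{\mathrm{LR}}}
\newcommand{\AutLRu}{\operatorname{Aut}^{\mathrm u}_{\mathrm{LR}}}

\title{Symmetry defects determine the lifts of symmetries\\ to minimal nondegenerate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When fermion parity is gauged in a $(2+1)$-dimensional topological order, each symmetry of the anyons has to be extended to the vortices. Luo and Tian showed that this can always be done, in exactly two ways: for a slightly degenerate braided fusion category $\cC$ with minimal nondegenerate extension $\cE$, the restriction map $\AutLR(\cE)\to\AutLR(\cC)$ is onto, and its kernel is the central $\Z/2$ generated by fermion attachment. We give a shorter and more elementary proof, in which both assertions come from one category of symmetry defects. Carrying vortices around a defect produces a lift. A symmetry that is trivial on $\cC$ has a simple defect invisible to $\cC$; the symmetry is fermion attachment if this defect absorbs the fermion, and the identity otherwise. The proof needs no \'etale algebras, Witt groups, sixteenfold way or extension theory, and assumes no unitary or ribbon structure.
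\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The anyons of a fermionic topological order in $2+1$ dimensions form a \emph{slightly degenerate} braided fusion category $\cC$, one whose M\"uger center is $\langle\psi\rangle\simeq\sVec$. Once fermion parity is gauged, $\cC$ sits inside a \emph{minimal nondegenerate extension} $\cE$, a nondegenerate braided fusion category with $\FPdim(\cE)=2\FPdim(\cC)$. The simple objects of $\cE$ outside $\cC$ are called \emph{vortices}.

Symmetries act by braided autoequivalences that are trivialized on the fermion. These are called \emph{locality-respecting} (LR)~\cite{BB1}, and their classes can be restricted from $\cE$ to $\cC$:
\begin{equation*}
 r\colon\AutLR(\cE)\longrightarrow\AutLR(\cC).
\end{equation*}
One element of $\ker r$ is \emph{fermion attachment}, which tensors each vortex with $\psi$~\cite{ABK,BB2}. In the unitary setting, Bulmash and Barkeshli conjectured that $\ker r\cong\Z/2$~\cite[Conj.~VI.1]{BB2}, and Aasen, Bonderson and Knapp confirmed this in the presence of a superAbelian vortex~\cite[App.~F]{ABK}.

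Luo and Tian proved the conjecture for all slightly degenerate $\cC$, together with the surjectivity of $r$~\cite{LT}. They compute the kernel by graded Morita theory and a rigidity lemma for tensor structures. For surjectivity they condense a graph algebra, and then use the classification of \'etale algebras in a Deligne product and the fact that the sixteen minimal extensions of $\sVec$ have distinct Witt classes. A second route goes through Johnson-Freyd's discussion of the $2$-groupoid of minimal extensions~\cite[\S3]{JF}. There $\pi_1\cong\Z/2$ is read off from the fusion $2$-categorical construction of~\cite{JFR}, and symmetries are shown to act trivially on $\pi_0$ by the torsor theorem of~\cite{LKW} and the same fact about Witt classes.

Our contribution is a proof that needs none of these tools and obtains both halves of the theorem from a single construction. Its inputs are textbook results: the centralizer theorems, and the semisimplicity and dimension of categories of module functors. As in~\cite{LT}, the unitary statement is deduced from the linear one by Reutter's theorems~\cite{Reutter}.

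We borrow several ideas. An invertible module category determines a braided autoequivalence through its two $\alpha$-inductions~\cite{BEK,Ostrik}, and for a nondegenerate category every braided autoequivalence arises in this way~\cite{ENO10,DN}. This is the closest precedent for our proof of surjectivity. Our defect category is the center of a bimodule category~\cite{GNN}, and the structure we put on it is a twisted module braiding; compare~\cite{Kolb,LWY}. Invertible module categories inside the untwisted center of a slightly degenerate category appear in~\cite[\S5]{JMNR}. The link between fermion attachment and defects built from the fermion line is known in physics; see for instance~\cite{Kobayashi}. The preliminary Lemmas~\ref{lem:grading} and~\ref{lem:unitary} and Proposition~\ref{prop:alpha} are also in~\cite{LT}, and we include their short proofs. What we believe to be new are the proofs of Propositions~\ref{prop:kernel} and~\ref{prop:surj}.

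\subsection{Main results}

We reprove the theorem of~\cite{LT} in its full generality.

\begin{mainthm}
Let $\cE$ be a minimal nondegenerate extension of a slightly degenerate braided fusion category $\cC$ over $\CC$, and let $[\alpha_\psi]$ be the class of fermion attachment. Then
\begin{equation}\label{eq:main}
 1\longrightarrow\Z/2\xrightarrow{\;1\mapsto[\alpha_\psi]\;}\AutLR(\cE)\xrightarrow{\;r\;}\AutLR(\cC)\longrightarrow1
\end{equation}
is a central extension. Thus each element of $\AutLR(\cC)$ has precisely two preimages, and multiplication by $[\alpha_\psi]$ exchanges them. For unitary $\cE$, the same is true of the groups $\AutLRu$ of unitary LR autoequivalences up to unitary isomorphism.
\end{mainthm}

The groups are defined in Definition~\ref{def:LR}, and $[\alpha_\psi]$ in Definition~\ref{def:alpha}.

\subsection{Idea of the proof and organization of the paper}

Let $F$ be a braided functor from a fusion subcategory of $\cE$ to $\cE$. A \emph{defect} of $F$ is an object $M\in\cE$ with a twisted half-braiding $M\otimes X\cong F(X)\otimes M$. Defects always exist, and they form a module category over all of $\cE$, even if $F$ is defined only on $\cC$. Tensoring with $X\in\cE$ is a module functor in two ways, $X^+$ and $X^-$, corresponding to the braiding and its inverse. Carrying $X$ around a defect gives
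\begin{equation*}
 \sigma_X\colon X^+\xrightarrow{\ \sim\ }F(X)^-
\end{equation*}
whenever $F(X)$ is defined.

The first observation is that \emph{a kernel element $\Phi$ has a simple defect $M$ that is invisible to $\cC$}. A simple object $Y$ with $M\subseteq Y\otimes M$ must then be invisible to $\cC$ as well, so $Y$ is $\one$ or $\psi$. If $\psi\otimes M\not\cong M$, we can cancel $M$ from $\sigma_{X,M}\colon X\otimes M\to\Phi(X)\otimes M$, and we get $\Id\cong\Phi$. If $\psi\otimes M\cong M$, the cancellation leaves one fermion on each vortex, and $\Phi$ is fermion attachment.

The second observation is that \emph{for a symmetry $F$ of $\cC$, the equation $X^+\cong H(X)^-$ can be solved for every $X\in\cE$}. We pass to an indecomposable summand of the defect category. A simple $Y$ such that $Y^\pm$ contains the identity functor again centralizes $\cC$, and now $c_{\psi,\psi}=-\id$ excludes $Y=\psi$. So both functors $X\mapsto X^\pm$ are fully faithful, and hence equivalences by a dimension count. The solution $H$ is a lift of $F$.

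Sections~\ref{sec:prelim} and~\ref{sec:LR} contain the preliminaries and the definition of $r$. We construct the defects in Section~\ref{sec:defects} and compute the kernel in Section~\ref{sec:attachment}. Section~\ref{sec:proof} constructs the lifts and assembles the proof. Section~\ref{sec:physics} gives the physical picture.

\section{Conventions and preliminaries}\label{sec:prelim}

Our general reference is~\cite{EGNO}. Categories and functors are $\CC$-linear, and module categories are finite semisimple left module categories.

\begin{convention}
By coherence we suppress associators and unitors. We write $XY$, $Xf$ and $fX$ for $X\otimes Y$, $\id_X\otimes f$ and $f\otimes\id_X$. Composition is always written $\circ$, and juxtaposition binds more tightly. When $M$ is an object of a module category and $g$ is a morphism of $\cE$, we abbreviate $gM$ to $g$. The braiding is $c$, and the monodromy is $m_{X,Y}:=c_{Y,X}\circ c_{X,Y}$. Morphisms that correspond under the adjunctions $\Hom(N,XN')\cong\Hom(X^*N,N')$ or $\Hom(XN,N')\cong\Hom(N,{}^*\!XN')$ are called \emph{mates}.
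\end{convention}

\begin{convention}
A tensor functor $F$ has structure maps $J_{X,Y}=J^F_{X,Y}\colon F(X)F(Y)\to F(XY)$, and is normalized so that $F(\one)=\one$ and $J_{\one,X}=J_{X,\one}=\id$. It is braided if $F(c_{X,Y})\circ J_{X,Y}=J_{Y,X}\circ c_{F(X),F(Y)}$.
\end{convention}

\subsection{The fermion and the parity grading}

Throughout, $\cC\subset\cE$ is as in the Main Theorem, and a prime denotes the centralizer in $\cE$. We have $c_{\psi,\psi}=-\id$, and we fix an isomorphism $e\colon\psi\psi\to\one$, unitary if $\cE$ is unitary.

\begin{lemma}\label{lem:grading}
We have $\cC'=\langle\psi\rangle$ and $\langle\psi\rangle'=\cC$. There is a $\Z/2$-grading $\cE=\cC\oplus\cV$ with $\cV\neq0$ such that $m_{X,\psi}=(-1)^{p(X)}\id$ for $X$ homogeneous of degree $p(X)$.
\end{lemma}

\begin{proof}
Since $\cE$ is nondegenerate, $\FPdim(\cC)\FPdim(\cC')=\FPdim(\cE)$ and $\cC''=\cC$~\cite[\S8.21]{EGNO}. So $\cC'$ has dimension $2$. It contains $\psi$, which gives the first two claims. For simple $X$ the object $X\psi$ is simple, so $m_{X,\psi}$ is a scalar. By the hexagon axioms this scalar is multiplicative in $X$, and its square is $1$ because $\psi\psi\cong\one$. This defines a grading with even part $\langle\psi\rangle'=\cC\neq\cE$.
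\end{proof}

We will recognize objects of $\cC'$ by the following test.

\begin{lemma}\label{lem:test}
Let $Y\in\cE$ be simple, and let $h\colon YM\to M$ be a nonzero morphism in an $\cE$-module category. If $Xh\circ m_{X,Y}=Xh$ for all $X\in\cC$, then $Y\cong\one$ or $Y\cong\psi$.
\end{lemma}

\begin{proof}
Let $d\colon X^*XY\to Y$ be the mate of $m_{X,Y}-\id$. The hypothesis says that $h\circ d=0$. If $d$ were nonzero it would be a split epimorphism, forcing $h=0$. So $m_{X,Y}=\id$ for all $X\in\cC$, and $Y\in\cC'=\langle\psi\rangle$.
\end{proof}

\subsection{Module categories and the two inductions}\label{subsec:induction}

\begin{fact}\label{fact}
Let $\cA$ be a fusion category.
\begin{enumerate}
\item The category of module functors between two $\cA$-module categories is finite semisimple~\cite[Thm.~2.16]{ENO05}.
\item If $\cN$ is an indecomposable $\cA$-module category, then $\Fun_\cA(\cN,\cN)$ is a fusion category of Frobenius--Perron dimension $\FPdim(\cA)$~\cite[Thm.~2.15, Cor.~8.14]{ENO05}.
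\item A fully faithful tensor functor between fusion categories of equal Frobenius--Perron dimension is an equivalence~\cite[Prop.~6.3.3]{EGNO}.
\end{enumerate}
\end{fact}

Let $\cM$ be an $\cE$-module category. The tensor product of $\Fun_\cE(\cM,\cM)$ is composition, and on morphisms we denote it by $*$. For $X\in\cE$, let $X^+$ and $X^-$ be the functor $M\mapsto XM$, with module structure $XZM\to ZXM$ given by $c_{X,Z}$ and by $c_{Z,X}^{-1}$ respectively. A morphism $f\colon X^+\to U^-$ is therefore a natural family $f_M\colon XM\to UM$ such that
\begin{equation}\label{eq:module}
 f_{ZM}=c_{Z,U}\circ Zf_M\circ c_{X,Z}\qquad(Z\in\cE).
\end{equation}
We have $\one^\pm=\Id$ and $X^\pm Y^\pm=(XY)^\pm$. The next identity is a form of the reflection equation.

\begin{lemma}\label{lem:exchange}
Any two morphisms $f\colon X^+\to U^-$ and $g\colon Y^+\to V^-$ satisfy
\begin{equation*}
 c_{U,V}\circ(f*g)=(g*f)\circ c_{X,Y}.
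\end{equation*}
\end{lemma}

\begin{proof}
We have $(f*g)_M=Ug_M\circ f_{YM}$ and $(g*f)_M=g_{UM}\circ Yf_M$. By~\eqref{eq:module}, both sides of the identity have component $c_{U,V}\circ Ug_M\circ c_{Y,U}\circ Yf_M\circ c_{X,Y}$ at $M$.
\end{proof}

We make $T^\pm\colon\cE\to\Fun_\cE(\cM,\cM)$, $X\mapsto X^\pm$, into tensor functors by giving $T^+$ the identity structure maps and $T^-$ the structure maps $m_{X,Y}^{-1}$. The latter are coherent because both $m^{-1}_{XY,Z}\circ m^{-1}_{X,Y}Z$ and $m^{-1}_{X,YZ}\circ Xm^{-1}_{Y,Z}$ are the inverse full twist on three strands.

Let $\cB\subseteq\cE$ be a fusion subcategory and $F\colon\cB\to\cE$ a tensor functor. A natural isomorphism $\sigma\colon T^+|_\cB\Rightarrow T^-F$ is monoidal exactly when
\begin{equation}\label{eq:monoidal}
 \sigma_{XY}=J_{X,Y}\circ m^{-1}_{F(X),F(Y)}\circ(\sigma_X*\sigma_Y).
\end{equation}
Since $(\sigma_X*\sigma_Y)_M=\sigma_{X,F(Y)M}\circ X\sigma_{Y,M}$, we can use~\eqref{eq:module} to rewrite this as
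\begin{equation}\label{eq:monoidal2}
 \sigma_{XY,M}=J_{X,Y}\circ c^{-1}_{F(X),F(Y)}\circ F(Y)\sigma_{X,M}\circ c_{X,F(Y)}\circ X\sigma_{Y,M}.
\end{equation}

\section{Locality-respecting autoequivalences}\label{sec:LR}

We use the formulation of~\cite[\S3]{LT}. In this section $\cB$ is $\cC$ or $\cE$.

\begin{definition}\label{def:LR}
An \emph{LR autoequivalence} of $\cB$ consists of a braided autoequivalence $F$ and an isomorphism $\varphi\colon F(\psi)\to\psi$ with
\begin{equation}\label{eq:vertex}
 e\circ(\varphi\otimes\varphi)=F(e)\circ J_{\psi,\psi}.
\end{equation}
Two such pairs $(F,\varphi)$ and $(G,\varphi')$ are identified if some monoidal isomorphism $\eta\colon F\Rightarrow G$ satisfies $\varphi'\circ\eta_\psi=\varphi$. The classes $[F,\varphi]$ form the group $\AutLR(\cB)$, with product $[F,\varphi][G,\varphi']=[FG,\varphi\circ F(\varphi')]$. Requiring $F$, $\varphi$ and $\eta$ to be unitary defines $\AutLRu(\cB)$.
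\end{definition}

Condition~\eqref{eq:vertex} says that $\varphi$ is the component at $\psi$ of a monoidal isomorphism from $F|_{\langle\psi\rangle}$ to the inclusion. Such trivializations pass to composites and quasi-inverses, and they pull back along monoidal isomorphisms. An LR autoequivalence of $\cE$ preserves $\langle\psi\rangle'=\cC$, so $r[F,\varphi]:=[F|_\cC,\varphi]$ defines a homomorphism.

\begin{lemma}\label{lem:unitary}
If $\cE$ is unitary, the forgetful maps $\AutLRu(\cB)\to\AutLR(\cB)$ are isomorphisms compatible with $r$.
\end{lemma}

\begin{proof}
Every monoidal equivalence of unitary fusion categories is monoidally isomorphic to a unitary one, and every monoidal isomorphism between unitary equivalences is unitary~\cite[Thms.~1 and~2]{Reutter}. The second statement gives injectivity. By the first, each class has a representative $(F,\varphi)$ with $F$ unitary. Then $\varphi\otimes\varphi$ is unitary by~\eqref{eq:vertex}, so the positive scalar $\varphi^\dagger\circ\varphi$ equals $1$. This gives surjectivity. Forgetting unitarity commutes with products and with restriction.
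\end{proof}

\section{The defect sector of a symmetry}\label{sec:defects}

Let $\cB\subseteq\cE$ be a fusion subcategory and $F\colon\cB\to\cE$ a braided tensor functor. We will take $\cB=\cE$ for the kernel and $\cB=\cC$ for surjectivity.

\subsection{The twisted center}

\begin{definition}\label{def:defect}
A \emph{defect} of $F$ is an object $M\in\cE$ with natural isomorphisms $\gamma_X=\gamma^M_X\colon MX\to F(X)M$, for $X\in\cB$, such that
\begin{equation}\label{eq:gamma}
 \gamma_{XY}=J_{X,Y}\circ F(X)\gamma_Y\circ\gamma_XY.
\end{equation}
Defects form a category $\cM_F$, whose morphisms are the morphisms of $\cE$ commuting with $\gamma$. An object $Z\in\cE$ acts by $M\mapsto ZM$, where $\gamma^{ZM}_X:=c_{Z,F(X)}\circ Z\gamma^M_X$.
\end{definition}

The hexagon axioms show that this is an action of $\cE$. Regard $\cE$ as a $\cB$-bimodule category, with $\cB$ acting through $F$ on the left and by inclusion on the right. Evaluation at $\one$ identifies the category of bimodule functors $\cB\to\cE$ with $\cM_F$~\cite[\S2.2]{GNN}. So $\cM_F$ is finite semisimple, by Fact~\ref{fact}(1).

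The usual induction to the center shows that $\cM_F\neq0$. Put $I:=\bigoplus_{Y\in\Irr(\cB)}F(Y)Y^*$. Evaluation gives morphisms $\pi_Y\colon IY\to F(Y)$, natural in $Y\in\cB$. By duality and semisimplicity, for all $N,U\in\cE$ we get a bijection
\begin{equation}\label{eq:universal}
 \Hom(N,UI)\xrightarrow{\ \sim\ }\Nat_{Y\in\cB}\bigl(NY,\,UF(Y)\bigr),\qquad g\longmapsto(U\pi_Y\circ gY)_Y.
\end{equation}
Hence there are unique morphisms $\gamma_X\colon IX\to F(X)I$ with
\begin{equation}\label{eq:induced}
 J_{X,Y}\circ F(X)\pi_Y\circ\gamma_XY=\pi_{XY}\qquad(Y\in\cB).
\end{equation}
They are natural, and $\gamma_\one=\id$. They satisfy~\eqref{eq:gamma}, since under~\eqref{eq:universal} both sides correspond to $(J_{XY,Z}^{-1}\circ\pi_{XYZ})_Z$. By~\eqref{eq:gamma} and the zigzag identities, $\gamma_X$ has the inverse
\begin{equation*}
 F(X)I\longrightarrow F(X)I\,{}^*\!XX\longrightarrow F(X)F({}^*\!X)IX\longrightarrow IX
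\end{equation*}
formed from coevaluation, $\gamma_{{}^*\!X}$ and evaluation. Thus $I$ is a nonzero defect.

\begin{proposition}\label{prop:sigma}
On the module category $\cM_F$, the maps
\begin{equation*}
 \sigma_{X,M}:=\gamma_X\circ c_{X,M}\colon XM\longrightarrow F(X)M\qquad(X\in\cB,\ M\in\cM_F)
\end{equation*}
form a monoidal isomorphism $\sigma\colon T^+|_\cB\Rightarrow T^-F$.
\end{proposition}

\begin{proof}
These maps are invertible and natural in $X$ and $M$. They satisfy~\eqref{eq:module}, because $c_{X,ZM}=Zc_{X,M}\circ c_{X,Z}$. For $X,Y\in\cB$ we compute
\begin{align*}
 F(Y)\sigma_{X,M}\circ c_{X,F(Y)}\circ X\gamma_Y
 &=F(Y)\gamma_X\circ\gamma_YX\circ c_{X,MY}\\
 &=J_{Y,X}^{-1}\circ\gamma_{YX}\circ Mc_{X,Y}\circ c_{X,M}Y\\
 &=c_{F(X),F(Y)}\circ J_{X,Y}^{-1}\circ\gamma_{XY}\circ c_{X,M}Y.
\end{align*}
The first step uses the hexagon and naturality of $c$, and the second uses~\eqref{eq:gamma} and the hexagon. The third uses naturality of $\gamma$ and the fact that $F$ is braided.

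This identity gives both remaining claims. Its left side is $F(Y)\sigma_{X,M}\circ\gamma_Y^{XM}$, and by~\eqref{eq:gamma} its right side is $\gamma_Y^{F(X)M}\circ\sigma_{X,M}Y$. So $\sigma_{X,M}$ is a morphism of defects. Precomposing the identity with $Xc_{Y,M}$ gives~\eqref{eq:monoidal2}.
\end{proof}

\subsection{An invisible defect}

\begin{lemma}\label{lem:invisible}
Let $\Phi$ be a braided autoequivalence of $\cE$ with $\Phi|_\cC=\Id_\cC$ as a tensor functor. There is a simple $M\in\cM_\Phi$ such that
\begin{enumerate}
\item $\sigma_{X,M}=\id$ for all $X\in\cC$;
\item $\Hom_{\cM_\Phi}(M,YM)=0$ for every simple $Y\in\cE$ not isomorphic to $\one$ or $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\epsilon\colon\Id_\cE\Rightarrow\Phi$ be the natural transformation that is the identity on $\cC$ and zero on $\cV$. By~\eqref{eq:universal} it corresponds to a nonzero morphism $v\colon\one\to I$ of $\cE$. Let $X\in\cC$. Tensoring with $X$ preserves both $\cC$ and $\cV$, so $\epsilon_{XY}=J_{X,Y}\circ X\epsilon_Y$ for all $Y\in\cE$. By~\eqref{eq:universal} and~\eqref{eq:induced}, this says that $\gamma_X\circ vX=Xv$, that is,
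\begin{equation*}
 (\sigma_{X,I}-\id)\circ Xv=0.
\end{equation*}
Decompose $I$ into simple defects, and choose a summand $M$ in which $v$ has a nonzero component $v_M$. The mate $d\colon M\to{}^*\!XXM$ of $\sigma_{X,M}-\id$ is a morphism of defects with $d\circ v_M=0$. If $d$ were nonzero it would be a split monomorphism, forcing $v_M=0$. So $\sigma_{X,M}=\id$.

(2) If this space is nonzero, semisimplicity gives a nonzero morphism of defects $h\colon YM\to M$. For $X\in\cC$ we have $\sigma_{X,YM}=m_{X,Y}$, by (1) and~\eqref{eq:module}. Naturality of $\sigma_X$ at $h$ now reads $Xh\circ m_{X,Y}=Xh$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Fermion attachment}\label{sec:attachment}

Put $\psi^0=\one$ and $\psi^1=\psi$, with exponents read modulo $2$. Let $\mu_{p,q}\colon\psi^p\psi^q\to\psi^{p+q}$ be $e$ if $p=q=1$, and the identity otherwise. Since $c_{\psi\psi,\psi}=\id$, naturality of $c$ gives $e\psi=\psi e$, so $\mu$ is associative. The following construction is due to~\cite{ABK,BB2}; we use the form given in~\cite[\S5]{LT}.

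\begin{definition}\label{def:alpha}
For homogeneous $X,Y$ of degrees $p,q$, write $P=\psi^p$ and $Q=\psi^q$. \emph{Fermion attachment} is the additive functor $\alpha$ with $\alpha(X)=XP$, with $\alpha(f)=fP$ for $f$ between objects of degree $p$, and with structure maps
\begin{equation*}
 J^\alpha_{X,Y}:=XY\mu_{p,q}\circ Xc_{P,Y}Q\colon XPYQ\longrightarrow XY\psi^{p+q}.
\end{equation*}
We put $[\alpha_\psi]:=[\alpha,\id_\psi]$.
\end{definition}

\begin{proposition}\label{prop:alpha}
The functor $\alpha$ is a braided autoequivalence with $\alpha|_\cC=\Id_\cC$, and $[\alpha_\psi]$ is a nontrivial element of $\ker r$.
\end{proposition}

\begin{proof}
Since $\mu$ is associative, $X\mapsto X\boxtimes P$ is a tensor functor $\cE\to\cE\boxtimes\cE$. The product $\cE\boxtimes\cE\to\cE$ is a tensor functor with structure maps $Xc_{P,Y}Q$~\cite[\S5]{JS}. Their composite is $\alpha$. It is the identity on $\cC$, and it is an equivalence because $\psi$ is invertible. By the hexagon axioms,
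\begin{equation*}
 J^\alpha_{Y,X}\circ c_{XP,YQ}=YX\mu_{q,p}\circ Ym_{X,Q}P\circ(c_{X,Y}\otimes c_{P,Q})\circ Xc_{P,Y}Q.
\end{equation*}
Here $m_{X,Q}=(-1)^{pq}\id$ and $\mu_{q,p}\circ c_{P,Q}=(-1)^{pq}\mu_{p,q}$, so the right side is $\alpha(c_{X,Y})\circ J^\alpha_{X,Y}$. Thus $\alpha$ is braided and $[\alpha_\psi]\in\ker r$.

For nontriviality we repeat the sign argument of~\cite[\S5]{LT}. Let $\eta\colon\alpha\Rightarrow\Id_\cE$ be a monoidal isomorphism, and let $X$ be a vortex. Naturality of $\eta$ at the isomorphism $\eta_X\colon X\psi\to X$ gives $\eta_{X\psi}=\eta_X\psi$. Since $J^\alpha_{X,\psi}=Xc_{\psi,\psi}=-\id$, monoidality gives $-\eta_{X\psi}=\eta_X\otimes\eta_\psi$. So the scalar $\eta_\psi$ is $-1$, whereas $[\alpha_\psi]=1$ would require an $\eta$ with $\eta_\psi=1$.
\end{proof}

We now cancel the invisible defect from $\sigma$.

\begin{proposition}\label{prop:kernel}
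Let $\Phi$ be a braided autoequivalence of $\cE$ with $\Phi|_\cC=\Id_\cC$ as a tensor functor. For $\beta=\Id_\cE$ or for $\beta=\alpha$, there is a monoidal isomorphism $\xi\colon\beta\Rightarrow\Phi$ that is the identity on $\cC$.
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{lem:invisible}. For $X,U\in\cE$, taking mates and decomposing ${}^*\!XU$ gives
\begin{equation}\label{eq:homs}
 \Hom_{\cM_\Phi}(XM,UM)\cong\bigoplus_{k=0,1}\Hom_\cE(X\psi^k,U)\otimes\Hom_{\cM_\Phi}(M,\psi^kM),
\end{equation}
where $g\otimes h$ corresponds to $g\circ Xh$. The other simple objects do not contribute, by Lemma~\ref{lem:invisible}(2). Both $M$ and $\psi M$ are simple defects, so there are two cases.

\emph{Case 1: $\psi M\not\cong M$.} By~\eqref{eq:homs}, the functor $X\mapsto XM$ is fully faithful. Hence $\sigma_{X,M}=\xi_XM$ for a unique natural isomorphism $\xi\colon\Id_\cE\Rightarrow\Phi$, which is the identity on $\cC$. By naturality of $c$, equation~\eqref{eq:monoidal2} becomes $\xi_{XY}=J^\Phi_{X,Y}\circ(\xi_X\otimes\xi_Y)$.

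\emph{Case 2: $\psi M\cong M$.} Choose an isomorphism $w\colon M\to\psi M$, rescaled so that the scalar $e\circ\psi w\circ w$ equals $-1$. Put $w_0=\id_M$ and $w_1=w$. Then, for $P=\psi^p$ and $Q=\psi^q$,
\begin{equation}\label{eq:clifford}
 c_{P,Q}^{-1}\circ Qw_p\circ w_q=\mu_{p,q}^{-1}\circ w_{p+q}.
\end{equation}
By~\eqref{eq:homs} there are unique morphisms $\xi^k_X\colon X\psi^k\to\Phi(X)$, natural in $X$, with $\sigma_{X,M}=\sum_k\xi^k_X\circ Xw_k$.

Let $X$ be homogeneous of degree $p$. By~\eqref{eq:module} and naturality of $c$,
\begin{align*}
 \sigma_{X,\psi M}\circ Xw
 &=\sum_k\xi^k_X\psi\circ\bigl(c_{\psi,X\psi^k}\circ c_{X,\psi}\psi^k\bigr)\circ X(\psi w_k\circ w)\\
 &=\Phi(X)w\circ\sum_k(-1)^{k+p}\,\xi^k_X\circ Xw_k.
\end{align*}
For the second line, note that the braiding in parentheses is $Xc_{\psi,\psi^k}\circ m_{X,\psi}\psi^k=(-1)^{k+p}\id$, and that $\psi w_k\circ w=\psi^kw\circ w_k$ for $k=0,1$. On the other hand, naturality of $\sigma_X$ at $w$ gives $\sigma_{X,\psi M}\circ Xw=\Phi(X)w\circ\sigma_{X,M}$. Comparing the two, we find $\xi_X^k=0$ for $k\neq p$. Therefore
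\begin{equation*}
 \sigma_{X,M}=\xi_X\circ Xw_p,\qquad \xi_X:=\xi_X^p\colon\alpha(X)\to\Phi(X).
\end{equation*}
Each $\xi_X$ is invertible, because $\xi_XM$ is invertible and $M\neq0$. By Lemma~\ref{lem:invisible}(1), $\xi$ is the identity on $\cC$.

Finally, let $Y$ be homogeneous of degree $q$. We substitute into~\eqref{eq:monoidal2}, and use in turn naturality of $c$, the hexagon axioms and~\eqref{eq:clifford}:
\begin{align*}
 \sigma_{XY,M}
 &=J^\Phi_{X,Y}\circ(\xi_X\otimes\xi_Y)\circ c^{-1}_{XP,YQ}\circ c_{X,YQ}P\circ XY(Qw_p\circ w_q)\\
 &=J^\Phi_{X,Y}\circ(\xi_X\otimes\xi_Y)\circ Xc^{-1}_{P,Y}Q\circ XY(c^{-1}_{P,Q}\circ Qw_p\circ w_q)\\
 &=J^\Phi_{X,Y}\circ(\xi_X\otimes\xi_Y)\circ(J^\alpha_{X,Y})^{-1}\circ XYw_{p+q}.
\end{align*}
By uniqueness, $\xi_{XY}\circ J^\alpha_{X,Y}=J^\Phi_{X,Y}\circ(\xi_X\otimes\xi_Y)$. So $\xi\colon\alpha\Rightarrow\Phi$ is monoidal.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

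It remains to construct the lifts.

\begin{proposition}\label{prop:surj}
For each braided autoequivalence $F$ of $\cC$ there are a braided autoequivalence $H$ of $\cE$ and a monoidal isomorphism $\eta\colon H|_\cC\Rightarrow F$.
\end{proposition}

\begin{proof}
Regard $F$ as a functor $\cC\to\cE$, and let $\cN$ be an indecomposable summand of the nonzero $\cE$-module category $\cM_F$. We work in the fusion category $\Fun_\cE(\cN,\cN)$, where Proposition~\ref{prop:sigma} provides a monoidal isomorphism $\sigma\colon T^+|_\cC\Rightarrow T^-F$.

We claim that
\begin{equation}\label{eq:claim}
 \Hom(Y^\pm,\Id)=0\qquad\text{for every simple $Y\in\cE$ with $Y\not\cong\one$.}
\end{equation}
Suppose that $f\colon Y^+\to\Id=\one^-$ is nonzero, and let $X\in\cC$. Two applications of Lemma~\ref{lem:exchange} give
\begin{equation*}
 \sigma_X*f=(f*\sigma_X)\circ c_{X,Y}=(\sigma_X*f)\circ m_{X,Y}.
\end{equation*}
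Choose $M$ with $f_M\neq0$. Since $(\sigma_X*f)_M=\sigma_{X,M}\circ Xf_M$ and $\sigma_{X,M}$ is invertible, we get $Xf_M=Xf_M\circ m_{X,Y}$. By Lemma~\ref{lem:test} we may assume $Y=\psi$. Then $f$ is a nonzero morphism between invertible objects, hence an isomorphism. But Lemma~\ref{lem:exchange} also gives
\begin{equation}\label{eq:pauli}
 f*f=(f*f)\circ c_{\psi,\psi}=-f*f,
\end{equation}
a contradiction. This proves~\eqref{eq:claim} for $Y^+$. The only property of $\cN$ that we used is that each $X^+$ with $X\in\cC$ is isomorphic to some $U^-$. Since $F$ is essentially surjective onto $\cC$, this also holds with the signs exchanged. Reversing the braiding of $\cE$ exchanges the signs and preserves our hypotheses on $\cC\subset\cE$, so~\eqref{eq:claim} holds for $Y^-$ too.

By~\eqref{eq:claim}, for all $X,U\in\cE$ we have
\begin{equation*}
 \dim\Hom(X^\pm,U^\pm)=\dim\Hom\bigl((U^*X)^\pm,\Id\bigr)=\dim\Hom(U^*X,\one)=\dim\Hom(X,U).
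\end{equation*}
Tensor functors between fusion categories are faithful, so $T^+$ and $T^-$ are fully faithful. By Fact~\ref{fact}(2) and~(3) they are equivalences. Hence there are a tensor autoequivalence $H$ of $\cE$ and a monoidal isomorphism $\rho\colon T^+\Rightarrow T^-H$. The monoidal isomorphism $\sigma\circ\rho^{-1}\colon T^-H|_\cC\Rightarrow T^-F$ is the image under $T^-$ of a monoidal isomorphism $\eta\colon H|_\cC\Rightarrow F$.

To see that $H$ is braided, we use naturality of $\rho$, equation~\eqref{eq:monoidal} for $\rho$, and Lemma~\ref{lem:exchange}:
\begin{align*}
 H(c_{X,Y})\circ\rho_{XY}=\rho_{YX}\circ c_{X,Y}
 &=J^H_{Y,X}\circ m^{-1}_{H(Y),H(X)}\circ(\rho_Y*\rho_X)\circ c_{X,Y}\\
 &=J^H_{Y,X}\circ c_{H(X),H(Y)}\circ m^{-1}_{H(X),H(Y)}\circ(\rho_X*\rho_Y)\\
 &=J^H_{Y,X}\circ c_{H(X),H(Y)}\circ(J^H_{X,Y})^{-1}\circ\rho_{XY}.
\end{align*}
Since $\rho_{XY}$ is invertible and $T^-$ is faithful, $H$ is braided.
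\end{proof}

\begin{remark}
The only property of the inclusion $\cC\subset\cE$ used in this proof is $\cC'=\langle\psi\rangle$. The sign~\eqref{eq:pauli} does the work that in~\cite[\S6]{LT} and~\cite[\S3]{JF} is done by the Witt classes of the sixteen extensions of $\sVec$.
\end{remark}

\begin{proof}[Proof of the Main Theorem]
Given $[F,\varphi]\in\AutLR(\cC)$, take $H$ and $\eta$ from Proposition~\ref{prop:surj}. Then $(H,\varphi\circ\eta_\psi)$ is an LR autoequivalence of $\cE$, and $\eta$ shows that $r[H,\varphi\circ\eta_\psi]=[F,\varphi]$. So $r$ is surjective.

Now let $[F,\varphi]\in\ker r$, so that there is a monoidal isomorphism $\eta\colon F|_\cC\Rightarrow\Id_\cC$ with $\eta_\psi=\varphi$. Let $\Phi$ be the functor $\Id_\cC\oplus F|_\cV$, with the tensor structure transported from $F$ along $\eta\oplus\id\colon F\Rightarrow\Phi$. Then $\Phi$ is a braided autoequivalence, $\Phi|_\cC=\Id_\cC$ as a tensor functor, and $[F,\varphi]=[\Phi,\id_\psi]$. The isomorphism $\xi$ of Proposition~\ref{prop:kernel} has $\xi_\psi=\id_\psi$, so this class is $1$ or $[\alpha_\psi]$. By Proposition~\ref{prop:alpha}, $\ker r=\{1,[\alpha_\psi]\}$ has order two.

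A normal subgroup of order two is central, so~\eqref{eq:main} is a central extension. The fibres of $r$ are the cosets of $\{1,[\alpha_\psi]\}$. Lemma~\ref{lem:unitary} transfers these statements to $\AutLRu$.
\end{proof}

\section{Physical interpretation}\label{sec:physics}

This section is informal and is not used in the proof. An object of $\cM_F$ models the endpoint of a domain wall for the symmetry $F$, as in~\cite{BBCW}. An anyon $X$ that circles the endpoint returns as $F(X)$, and $\sigma_{X,M}$ describes this process. After fermion parity is gauged, a vortex can circle the same endpoint, and the way it returns is the lift $H$. For this to be reversible, no nontrivial anyon may condense on the wall. A condensed anyon would have to braid trivially with $\cC$, since all of $\cC$ passes through the wall. The only candidate is $\psi$, and~\eqref{eq:pauli} says that a fermion cannot condense.

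If the symmetry is trivial on $\cC$, the endpoint can be chosen so that no anyon of $\cC$ detects it. Its only remaining feature is whether it carries a Majorana zero mode, which is the isomorphism $w$ in Proposition~\ref{prop:kernel}. If it does, the wall is a Kitaev chain, and a vortex that crosses it acquires a fermion. The two lifts of a symmetry thus differ by a Kitaev chain laid along the domain wall.

\end{document}
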